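\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\newcommand{\der}{\stackrel{\star}{\Rightarrow}}
\newcommand{\inspace}[1]{\rightsquigarrow_{#1}}
\newcommand{\symb}{\mathrm{Symb}}

\begin{document}
\title{A Short Conversion of Bounded Context-Free Languages\\
to Finite-Turn Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malcher and Pighizzini proved that a context-free grammar of size $h$ for a
subset of $a_1^*\ldots a_m^*$ can be converted to a pushdown automaton (PDA)
with $m-1$ turns, $2^{O(h)}$ states, and a constant number of stack symbols.
A short, self-contained proof of this theorem is given. The automaton is a
top-down parser which keeps a small multiset of variables in its finite
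control, and its correctness follows from two inductions. For a grammar in
Chomsky normal form with $h$ variables it has $O(mh4^h)$ states, so the exponent
does not depend on $m$. The lower bounds on size and on turns are then derived
from one common lemma. Finally, the conversion is carried over to word-bounded
languages.
\end{abstract}

\section{Introduction}

A pushdown automaton (PDA) makes a \emph{turn} when it passes from pushing to
popping. The study of PDAs with a constant number of turns goes back to Ginsburg
and Spanier~\cite{GS66}. Such a restriction can be very expensive. Meyer and
Fischer~\cite{MF71} showed that no recursive function bounds the cost of
replacing a context-free grammar for a regular language by a finite automaton,
and Malcher~\cite{Mal07} showed the same for replacing a PDA by an equivalent
finite-turn PDA. Over a one-letter alphabet, however, the first of these costs
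is only exponential, as proved by Pighizzini, Shallit, and Wang~\cite{PSW02}.

Malcher and Pighizzini~\cite{MP} extended the unary result to
\emph{letter-bounded} languages, that is, subsets of $a_1^*\ldots a_m^*$ for
distinct letters $a_1,\ldots,a_m$. Their main theorem turns a grammar for such a
language, in Chomsky normal form with $h$ variables, into an $(m-1)$-turn PDA
with $2^{O(h)}$ states and $O(1)$ stack symbols. The proof assigns pairs of
letters to the recursive variables, orders these pairs, and decomposes each
parse tree into a small tree and a suitably ordered sequence of small pumping
trees. A procedure with $m-1$ exponentially large counters replays the sequence,
and it is verified by means of a loop invariant. Ibarra and
Ravikumar~\cite{IR13} later gave a simpler proof that $m-1$ turns ($2m-3$
reversals, in their terminology) suffice; the statement announced in their
abstract carries no bound on the size. Recent work of
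Pighizzini~\cite{Pig26} treats the decidability of turn bounds for bounded
languages.

In this paper, we prove the theorem, size bound included, without ordering or
enumerating pumping trees and without the theory of semilinear sets. Call a
string \emph{sorted} if it lies in $a_1^*\ldots a_m^*$. Two sorted strings which
are permutations of each other are equal. Therefore a parser may expand its
pending variables \emph{in any order}, provided it checks that the input is
sorted. This freedom lets it process every subtree with a one-letter yield in
its finite control. The stack is needed only for subtrees whose yield contains a
change of letter, and the input has at most $m-1$ such changes.

Some of the ingredients are due to others. The finite control of our parser is
the Parikh automaton of Esparza, Ganty, Kiefer, and Luttenberger~\cite{EGKL11}.
Lemma~\ref{lem:bag} is their Collapse Lemma (see also~\cite{EKL10}), and the idea
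of moving loops between sibling subtrees is theirs. We prove it in full by a
single induction, which replaces their tree dimension and compactification
procedure. Treating the unary parts of a computation by finite automata is an
idea used in~\cite[Section~4]{MP} for a different problem, the reduction of turns
in a PDA which is already finite-turn. Derivations with few pending variables
were applied to bounded languages by Ganty and Iosif~\cite{GI15}. Our
contribution is the observation that the Parikh automaton, equipped with a stack
on which it may park variables, is already the required PDA.

Section~\ref{sec:cfg} contains the whole proof of the main theorem. The resulting
PDA has $O(mh4^h)$ states, whereas the counters of~\cite{MP} put a factor of
order $m$ into the exponent. In Section~\ref{sec:lower} we show, for the witness
languages of~\cite{MP}, that both the exponential size and the $m-1$ turns are
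necessary. Section~\ref{sec:wb} deals with word-bounded languages. References
to~\cite{MP} are to the arXiv version.

\section{Preliminaries and Definitions}

We use the standard notions of~\cite{HU79}. As in~\cite{MP}, languages do not
contain the empty string $\epsilon$; adding it costs one extra state. The number
of occurrences of a letter $a$ in a string $x$ is written $|x|_a$.

The size of a context-free grammar $G=(V,\Sigma,P,S)$ is
$\symb(G)=\sum_{(A\to\alpha)\in P}(2+|\alpha|)$. The grammar is in \emph{Chomsky
normal form} (CNF) if all productions have the form $A\to BC$ or $A\to a$. We
need one textbook fact about this form.

\begin{quote}
(N) A grammar with $h$ variables, $m$ terminals, and right-hand sides of length
at most $2$ has an equivalent grammar in CNF with at most $h+m$ variables.
\end{quote}
Indeed, one variable is introduced for each terminal, and the elimination of
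$\epsilon$-productions and unit productions introduces none. By splitting long
right-hand sides first, any grammar $G$ can be put in CNF with $O(\symb(G))$
variables.

We write $T:A\der x$ for a parse tree with root $A$ and terminal yield $x$.
Suppose that a node of $T$ and one of its proper descendants carry the same
variable $X$. The part of the upper subtree which lies outside the lower subtree
is called a \emph{loop} with variable $X$. It can be cut out of $T$, and it can be
inserted at any node labeled $X$ of any parse tree. Both operations give parse
trees and preserve the label of the root.

PDAs are in the normal form of~\cite{MP}. The stack initially holds a bottom
symbol $Z_0$, which is never pushed or popped. A move either leaves the stack
unchanged and reads at most one letter, or it pushes or pops one symbol and reads
nothing. A computation accepts if it reads the whole input and ends in a final
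state with only $Z_0$ on the stack. The \emph{size} of a PDA is its number of
states times its number of stack symbols.

A \emph{turn} is a push such that the next stack operation is a pop. A PDA is
\emph{$k$-turn} if each accepted string has an accepting computation with at most
$k$ turns. (To impose the bound on all computations, store the number of turns
and the kind of the last stack operation in the state. This multiplies the number
of states by $2(k+1)$.) A computation is \emph{balanced} if it ends at its initial
stack height and never goes below it. The first stack operation of a balanced
computation, if there is one, is a push, and the last is a pop. Hence:
\begin{quote}
(B) Turns add up when balanced computations are concatenated. Enclosing a
balanced computation with $t$ turns between a push and a pop gives $\max(1,t)$
turns.
\end{quote}

\section{From Grammars to Finite-Turn PDAs}
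\label{sec:cfg}

Let $G=(V,\Sigma,P,S)$ be a grammar in CNF with $h$ variables, where
$\Sigma=\{a_1,\ldots,a_m\}$ and $L(G)\subseteq a_1^*\ldots a_m^*$. We first see
what can be done without a stack.

A \emph{bag} is a multiset of variables. To \emph{expand} a variable $A$ of a bag
means either to replace it by $B$ and $C$, for a production $A\to BC$, or to
remove it and read the letter $a$, for a production $A\to a$. We write
$A\inspace{s}x$ if some sequence of expansions leads from $\{A\}$ to the empty
bag, reads $x$, and involves only bags with at most $s$ elements. Since one child
can wait in the bag while the other is processed, we have the following rule for
every production $A\to BC$ or $A\to CB$:
\begin{equation}\label{eq:wait}
\text{if } B\inspace{s}y \text{ and } C\inspace{s+1}z,
\text{ then } A\inspace{s+1}yz .
\end{equation}

\begin{lem}\label{lem:bag}
Let $T:A\der x$ be a parse tree containing at most $k$ distinct variables.
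\begin{enumerate}
\item[(a)] If $T$ has no loop, then $A\inspace{k}x$.
\item[(b)] In any case, $A\inspace{k+1}x'$ for some permutation $x'$ of $x$.
\end{enumerate}
\end{lem}

\begin{pf}
We use induction on $|x|$, for all $k$ at once. If $|x|=1$, then
$A\inspace{1}x$. Otherwise, let $T_1$ and $T_2$ be the two subtrees below the
root.

(a) Neither subtree contains $A$ or a loop. Apply the induction hypothesis to
both, with $k-1$ in place of $k$, and then use~(\ref{eq:wait}).

(b) As long as $T_1$ has a loop whose variable occurs in $T_2$, move that loop
into $T_2$. This process stops, because $T_1$ shrinks. It introduces no new
variable, and it only permutes the yield of $T$. The two yields remain nonempty,
so each is shorter than $x$. At the end, either $T_1$ has no loop, and (a) applies
to it, or $T_1$ has a loop whose variable is missing from $T_2$, and the
induction hypothesis applies to $T_2$ with $k-1$ in place of $k$. In both cases,
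a permutation of the yield of one subtree can be read with bags of size at most
$k$. For the other subtree, size $k+1$ suffices by the induction hypothesis. Now
use~(\ref{eq:wait}).
\end{pf}

We define a PDA $M_0$ whose states are the bags with at most $h+2$ elements and
whose stack symbols are $Z_0$ and the variables. The initial state is $\{S\}$,
and the only final state is the empty bag. Provided that the new bag has at most
$h+2$ elements, $M_0$ may
\begin{itemize}
\item expand a variable of the bag,
\item push a variable, removing it from the bag, or
\item pop a variable, adding it to the bag.
\end{itemize}

\begin{lem}\label{lem:turns}
Let $A\der x$, where $x$ is sorted and contains $d$ distinct letters. Then,
starting with any stack content, $M_0$ has a balanced computation from $\{A\}$ to
the empty bag which reads $x$ and makes at most $d-1$ turns.
\end{lem}

\begin{pf}
We use induction on $|x|$. If $d=1$, then $x$ is its own only permutation. So
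Lemma~\ref{lem:bag}(b) gives $A\inspace{h+1}x$, and the stack is not used.

If $d>1$, there is a production $A\to BC$ with $B\der y$, $C\der z$, and $x=yz$.
Let $y$ and $z$ contain $d_1$ and $d_2$ distinct letters. Since $x$ is sorted,
they share at most one letter, so
\[ (d_1-1)+(d_2-1)\le d-1 . \]
The automaton expands $A$ to $\{B,C\}$ and then reaches $\{C\}$, reading $y$, as
follows.
\begin{itemize}
\item If $d_1=1$, then $B\inspace{h+1}y$ as above. The automaton performs these
expansions while $C$ waits in the bag. It makes no turn.
\item If $d_1>1$, it pushes $C$, reads $y$ as given by the induction hypothesis,
and pops $C$. By (B), it makes at most $\max(1,d_1-1)=d_1-1$ turns.
\end{itemize}
Finally, by the induction hypothesis, it goes from $\{C\}$ to the empty bag,
reading $z$ with at most $d_2-1$ turns. By (B), the total is at most $d-1$.
\end{pf}

\begin{thm}\label{thm:main}
For each grammar $G$ in CNF with $h$ variables which generates a subset of
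$a_1^*\ldots a_m^*$, there is an equivalent $(m-1)$-turn PDA with at most
$(2h+1)\,m\,4^{h+1}$ states and three stack symbols.
\end{thm}

\begin{pf}
Let $M$ be the product of $M_0$ with the $m$-state automaton for
$a_1^*\ldots a_m^*$. By Lemma~\ref{lem:turns}, $M$ accepts every string of $L(G)$
with at most $m-1$ turns.

Conversely, at any moment the letters read so far, the variables in the bag, and
the variables on the stack together form a permutation of a sentential form of
$G$. This is true initially, pushes and pops preserve it, and an expansion is a
derivation step. Thus a string accepted by $M$ is a permutation of a string of
$L(G)$. Both strings are sorted, so they are equal.

There are $\binom{2h+2}{h}\le 4^{h+1}$ bags, so $M$ has at most $m4^{h+1}$
states. To reduce the stack alphabet to $\{Z_0,0,1\}$, store the $j$th variable as
a $0$ with $j$ symbols $1$ above it. Counting these symbols takes $h$ auxiliary
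states for pushing and $h$ for popping, for each state of $M$. Each push becomes
a run of pushes and each pop a run of pops, so the number of turns is unchanged.
\end{pf}

\begin{cor}\label{cor:general}
Fix $m$, and let $L\subseteq a_1^*\ldots a_m^*$.
\begin{enumerate}
\item If $L$ is generated by a grammar $G$ with $\symb(G)=h$, then it is accepted
by an $(m-1)$-turn PDA with $2^{O(h)}$ states and three stack symbols.
\item If $L$ is accepted by a PDA of size $n$, then it is accepted by an
$(m-1)$-turn PDA of size $2^{O(n^2)}$.
\end{enumerate}
\end{cor}

\begin{pf}
For (1), put $G$ in CNF with $O(h)$ variables. For (2), the usual triple
construction gives a grammar with $O(n^2)$ variables and right-hand sides of
length at most $2$, to which (N) applies. In both cases, conclude by
Theorem~\ref{thm:main}.
\end{pf}

\section{Lower Bounds}
\label{sec:lower}

The optimality of the conversion, also established in~\cite{MP}, has a short
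proof as well. Nothing in this section is needed for the upper bounds.

Let $\pi$ be an accepting computation of a PDA of size $n$. We arrange balanced
segments of $\pi$ in a tree. The root is $\pi$, and empty segments are leaves. The
children of a nonempty segment are given by the first applicable rule:
\begin{enumerate}
\item If its first move is not a stack operation, delete that move.
\item If its last move is not a stack operation, delete that move.
\item If its last move pops the symbol pushed by its first move, delete both.
\item Otherwise, split it into two children after the pop matching its first
move.
\end{enumerate}
The \emph{type} of a node consists of its first state, its last state, and the
top stack symbol at its start. There are at most $n^2$ types. If a node reading
$uyv$ has a proper descendant of the same type reading the displayed factor $y$,
we call $(u,v)$ a \emph{pump} at the upper node. Balanced segments of the same
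type can replace each other. Hence, replacing $uyv$ in the input by $u^jyv^j$
gives an accepted string for every $j\ge0$.

\begin{lem}\label{lem:pump}
Let $\pi$ read $x$ with at most $k$ turns. Let $f:\Sigma^*\to\mathbb{Z}$ satisfy
$f(yz)=f(y)+f(z)$ for all strings $y,z$, and $|f(a)|\le1$ for all letters $a$. If
$f(uv)=0$ for every pump $(u,v)$ of $\pi$, then $|f(x)|\le(2k+1)n^2$.
\end{lem}

\begin{pf}
Both children in rule~4 contain a turn. By induction, a node with $t$ turns has at
most $\max(1,t)$ leaves below it. Thus there are at most $k$ branching nodes, and
the tree splits into at most $2k+1$ paths, each running from the root or a child
of a branching node down to the next branching node or leaf.

Give each node the value of $f$ on the string it reads. A leaf has value $0$, and
a branching node has the sum of the values of its children. So $f(x)$ is the sum,
over all paths, of the top value minus the bottom value. On one path, nodes of the
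same type have the same value by hypothesis. Hence at most $n^2$ different
integers occur there, and consecutive values differ by at most $1$. Each path
therefore contributes at most $n^2$ in absolute value.
\end{pf}

The witnesses of~\cite{MP} are the languages
\[
L_h=\{a_1^{t_0+t_1}a_2^{t_1+t_2}\ldots a_{m-1}^{t_{m-2}+t_{m-1}}a_m^{t_{m-1}}
\mid t_0=2^h,\ t_1,\ldots,t_{m-1}\ge1\}.
\]

\begin{thm}\label{thm:lower}
The language $L_h$ has a grammar in CNF with $h+O(m)$ variables. If a $k$-turn PDA
of size $n$ accepts $L_h$, then $(2k+1)n^2\ge2^h$ and $k\ge m-1$.
\end{thm}

\begin{pf}
The language is the concatenation of $\{a_1^{2^h}\}$, which takes $h+1$ variables
by repeated doubling, and the $m-1$ languages $\{a_i^ta_{i+1}^t\mid t\ge1\}$,
which take $O(1)$ variables each.

For $0\le i<m$, put $f_i(x)=|x|_{a_{i+1}}-|x|_{a_{i+2}}+\cdots\pm|x|_{a_m}$, and
put $f_m=0$. Then $|x|_{a_i}=f_{i-1}(x)+f_i(x)$ for every string $x$, and
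$f_i(x)=t_i$ for $x\in L_h$ and $i<m$. A pump $(u,v)$ can be repeated arbitrarily
often within $L_h$. Hence $f_0(uv)=0$, all $f_i(uv)$ are nonnegative, and each of
$u$ and $v$ is a power of one letter. Lemma~\ref{lem:pump}, applied to $f_0$, now
gives $2^h\le(2k+1)n^2$.

Next, choose $x\in L_h$ with $t_1,\ldots,t_{m-1}>(2k+1)n^2$, and an accepting
computation on $x$ with at most $k$ turns. For each $i=1,\ldots,m-1$,
Lemma~\ref{lem:pump} provides a pump $(u,v)$ with $f_i(uv)>0$, at some node
$\pi_i$. Then $uv$ contains both $a_i$ and $a_{i+1}$, so $u\in a_i^+$ and
$v\in a_{i+1}^+$. Thus the set of letters read by $\pi_i$ is exactly
$\{a_i,a_{i+1}\}$. It follows that none of the nodes $\pi_1,\ldots,\pi_{m-1}$
contains another, so they are disjoint. Each $\pi_i$ uses the stack, since
otherwise only rule~1 would apply from $\pi_i$ downwards and $v$ would be empty.
So each $\pi_i$ contains a turn, and $k\ge m-1$.
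\end{pf}

\section{Word-Bounded Languages}
\label{sec:wb}

We now consider subsets of $w_1^*\ldots w_m^*$, where the strings $w_i$ are
arbitrary and, without loss of generality, nonempty. Let $\ell=|w_1\ldots w_m|$.
As in~\cite{MP}, we pass to a letter-bounded language and back. For the first
step we use the classical product of a grammar with a finite transducer.

\begin{thm}\label{thm:word}
For each grammar $G$ in CNF with $h$ variables which generates a subset of
$w_1^*\ldots w_m^*$, there is an equivalent $(m-1)$-turn PDA with
$2^{O(\ell^2h)}$ states and three stack symbols. In particular, for fixed
$w_1,\ldots,w_m$ and an arbitrary grammar $G$ generating such a subset,
$2^{O(\symb(G))}$ states suffice.
\end{thm}

\begin{pf}
Take distinct letters $a_1,\ldots,a_m$, and let
\[
K=\{a_1^{k_1}\ldots a_m^{k_m}\mid w_1^{k_1}\ldots w_m^{k_m}\in L(G)\}.
\]
Consider a transducer with $\ell$ states, made of $m$ disjoint cycles. The $i$th
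cycle starts at a state $p_i$ and reads $w_i$, one letter per edge. Its first edge
outputs $a_i$, and its other edges output nothing. For $i<m$, an edge without
input or output leads from $p_i$ to $p_{i+1}$. The input-output pairs of the paths
from $p_1$ to $p_m$ are exactly the pairs
$(w_1^{k_1}\ldots w_m^{k_m},\,a_1^{k_1}\ldots a_m^{k_m})$.

Define a grammar with the $\ell^2h$ variables $[p,A,q]$, where $p,q$ are states
and $A$ is a variable of $G$, and with the productions
\begin{itemize}
\item $[p,A,q]\to[p,B,r][r,C,q]$, for each production $A\to BC$ and each state
$r$;
\item $[p,A,q]\to\sigma$, for each production $A\to a$ and each path from $p$ to
$q$ with input $a$ and output $\sigma$. Here $|\sigma|\le1$.
\end{itemize}
By induction on parse trees, $[p,A,q]$ generates exactly the outputs of those
paths from $p$ to $q$ whose input is generated by $A$. So $[p_1,S,p_m]$ generates
$K$. By (N) and Theorem~\ref{thm:main}, $K$ is accepted by an $(m-1)$-turn PDA
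with $2^{O(\ell^2h)}$ states and three stack symbols.

In this PDA, replace each move reading $a_i$ by a chain of moves reading $w_i$.
An intermediate state records the target state and the unread suffix of $w_i$, so
the number of states grows by a factor of at most $\ell$. The stack operations are
unchanged. The new PDA accepts the image of $K$ under $a_i\mapsto w_i$, which is
$L(G)$. The last claim follows by first putting $G$ in CNF.
\end{pf}

\section{Conclusion}

We have reproved the exponential conversion of Malcher and Pighizzini, for
letter-bounded and for word-bounded languages, together with its optimality. The
conversion rests on two facts. Up to the order of the letters, every parse tree
can be processed with $h+1$ pending variables. Moreover, a parser which uses its
stack only for subtrees containing a change of letter makes no more turns than
there are changes. For fixed $m$, Theorems~\ref{thm:main} and~\ref{thm:lower}
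place the worst-case size for grammars in CNF with $h$ variables between
$\Omega(2^{h/2})$ and $O(h4^h)$. The separate polynomial bound of~\cite{MP} for
reducing the turns of a finite-turn PDA was not needed and has not been reproved
here.

\end{document}
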